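\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\bz}{\mathbb Z}
\newcommand{\sm}{\smallsetminus}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Fact}[Thm]{Fact}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\title{Automorphisms of the hyperbolic Dehn surgery complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the hyperbolic Dehn surgery complex has no nontrivial automorphisms. Its vertices are the closed, orientable hyperbolic $3$-manifolds, and its simplices are the finite sets of Dehn fillings of a common one-cusped hyperbolic manifold. The same rigidity holds for the set of all orientable hyperbolic $3$-manifolds of finite volume, ordered by Dehn filling.
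\end{abstract}

\maketitle

\section{Introduction}

A \emph{manifold} will mean a compact, connected, orientable $3$-manifold whose boundary is a possibly empty union of tori. No orientation is chosen, and homeomorphisms may reverse orientation. A manifold is \emph{hyperbolic} if its interior has a complete hyperbolic metric of finite volume, and then its boundary tori are called \emph{cusps}. If $N$ is hyperbolic, let $F(N)$ be the set of homeomorphism types of hyperbolic manifolds obtained by Dehn filling exactly one cusp of $N$.

The \emph{hyperbolic Dehn surgery complex}, written $\cS$, has a vertex for each homeomorphism type of closed hyperbolic manifold. Vertices $M_0,\dots,M_k$ span a simplex when
$$\{M_0,\dots,M_k\}\subset F(A)\ \text{ for some one-cusped hyperbolic manifold } A.$$

\begin{Thm}\label{main}
The only simplicial automorphism of $\cS$ is the identity.
\end{Thm}

So a closed hyperbolic manifold is determined by its position in an unlabelled simplicial complex, which records no knots, slopes or volumes. It matters that the vertices are unoriented, since otherwise reversing orientation would give an automorphism.

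The complex refines a graph studied by Hoffman and Walsh \cite{HW}. Following Thurston, they consider the \emph{big Dehn surgery graph} $\cB$, in which two closed manifolds are adjacent if they differ by surgery on a knot, and they ask whether $\cB$ has a nontrivial automorphism. They also introduce a hyperbolic version $\cB_H$, which is exactly the $1$-skeleton of $\cS$. They observe that each knot gives an infinite complete subgraph, that the subgraphs given by distinct hyperbolic knot exteriors have finite intersection, and that $\cB$ has infinite complete subgraphs that come from no knot.

Theorem \ref{main} answers the automorphism question for $\cB_H$ together with the subgraphs that come from knots: an automorphism of $\cB_H$ that permutes the sets $F(A)$ is trivial. We do not know whether these sets can be recognized from the edges alone, so the question for the bare graphs $\cB$ and $\cB_H$ is not settled here.

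The model for results of this kind is Ivanov's theorem on automorphisms of the curve complex \cite{Iv}. In our setting, the difficulty is that no manifold is given in advance. Thurston's Dehn filling theorem describes almost all of each set $F(N)$, but this description is indifferent to how the slopes are permuted. Rigidity has to come from the finitely many fillings that the theorem omits.

To prove Theorem \ref{main}, we bring in manifolds with any number of cusps. The \emph{filling graph} $\cF$ is the directed graph whose vertices are the homeomorphism types of hyperbolic manifolds, with an edge $N\to M$ whenever $M\in F(N)$.

\begin{Thm}\label{filling}
The only automorphism of the directed graph $\cF$ is the identity.
\end{Thm}

One can also partially order hyperbolic manifolds, writing $M\leq N$ if $M$ is obtained by filling any number of cusps of $N$. The number of cusps of $N$ is the length of the longest chain descending from $N$, so an order automorphism preserves the edges of $\cF$. Hence this partial order has no nontrivial automorphisms either.

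\subsection{Sketch of the proof of Theorem \ref{main}}
Let $\phi$ be an automorphism of $\cF$. In Section \ref{sec:fill} we construct, in any manifold with boundary, a knot whose exterior has pairwise distinct hyperbolic fillings along all slopes on the original boundary. In Section \ref{sec:slopes} these knots are used to show that $\phi$ acts on slopes, that the action is linear on each cusp, and that $\phi$ then extends to non-hyperbolic manifolds.

The extension carries symmetries of a link to symmetries of a link. In Section \ref{sec:chord} we deduce that it fixes $S^3$, and then that it fixes certain links lying in the union of two mirrors. Surgeries on these links give all double branched covers of knots. Every closed manifold is a filling of a geometric limit of such covers, and Theorem \ref{filling} follows. Finally, in Section \ref{sec:proof} an automorphism of $\cS$ is extended to $\cF$, one cusp at a time.

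\section{Dehn fillings}\label{sec:fill}

Let $\Sigma(T)$ be the set of slopes on a torus $T$, and let $\Delta$ denote the intersection number of slopes. For a manifold $X$, let $\Sigma(X)$ be the union of the sets $\Sigma(T)$ over its boundary tori. A \emph{multislope} $s$ is a possibly empty set of slopes on distinct tori. The filled manifold is $X(s)$, and we regard $\Sigma(X(s))$ as a subset of $\Sigma(X)$. The exterior of a link $L\subset X$ is written $X\sm L$. `Almost all' means all but finitely many.

A bijection $\Sigma(X)\to\Sigma(Y)$ is \emph{linear} if it takes tori to tori and is induced on each by an isomorphism of integral homology. Two linear maps that agree on infinitely many slopes of a torus agree on that torus. If $N$ is hyperbolic, the permutations of $\Sigma(N)$ induced by homeomorphisms form a group $\Gamma(N)$. By Mostow--Prasad rigidity, $\Gamma(N)$ is finite and its elements are induced by isometries. We call $N$ \emph{asymmetric} if it is hyperbolic, has at least one cusp, and $\Gamma(N)=1$.

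By Thurston's Dehn filling theorem \cite{Th}, $N(s)$ is hyperbolic and converges geometrically to $N$ as the slopes of $s$ tend to infinity, and its only very short simple geodesics are the cores of the filling. An isometry must respect these geodesics, which gives the following well-known statement; compare \cite{BHW}.

\begin{Fact}\label{long}
Given finitely many hyperbolic manifolds $N_i$, almost all of their slopes can be declared \emph{long}, so that the following holds. If $s_i,s_j$ are multislopes consisting of long slopes, then $N_i(s_i)$ is hyperbolic, and $N_i(s_i)\cong N_j(s_j)$ only if some isometry $N_i\to N_j$ takes $s_i$ to $s_j$.
\end{Fact}

In particular, $s\mapsto N(s)$ is finite-to-one on $\Sigma(N)$, and $F(N_1)\cap F(N_2)$ is finite unless $N_1\cong N_2$. Also, for hyperbolic $M,N$ and slopes $a,t,b$,
\begin{equation}\label{short}
M(a)\cong N(t,b) \text{ with $a,t$ long}\quad\Longrightarrow\quad b \text{ is not long}.
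\end{equation}

Let $\cF_n\subset\cF$ be the subgraph spanned by manifolds with at most $n$ cusps. Automorphisms of $\cF$ and $\cF_n$ preserve the number of cusps, since it is the length of the longest directed path leaving a vertex.

\begin{Lem}\label{grid}
Let $N,N_1,N_2$ be hyperbolic with $n+1$ cusps, and let $\phi$ be an automorphism of $\cF_n$. Let $I_1,I_2$ be infinite sets of long slopes on two different cusps of $N$, and suppose that
$$\phi(N(s))=N_1(x_s)\ \text{ for } s\in I_1,\qquad \phi(N(t))=N_2(y_t)\ \text{ for } t\in I_2.$$
Then for some $s,t$, an isometry $N_1\to N_2$ takes $x_s$ to a cusp that does not contain $y_t$.
\end{Lem}

\begin{proof}
Choose $m$ slopes from each of $I_1,I_2$, so that all the $x_s,y_t$ are long and no $N(s)$ is homeomorphic to any $N(t)$. There are at least $m^2/|\Gamma(N)|$ different manifolds $\phi(N(s,t))$, and each can be written both as $N_1(x_s,a)$ and as $N_2(y_t,b)$. Only $O(m)$ manifolds have such a description in which $a$ or $b$ is not long. So if $m$ is large, all four slopes are long for some $s,t$, and an isometry takes $\{x_s,a\}$ to $\{y_t,b\}$. As $N(s)\not\cong N(t)$, it takes $x_s$ to $b$.
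\end{proof}

We also need to control the hyperbolic fillings of non-hyperbolic manifolds. Call a set of slopes \emph{thin} if it lies in a finite union of sets $\{t\in\Sigma(T):\Delta(t,f)\leq k\}$, where $f\in\Sigma(T)$. Finite sets are thin, and $\Sigma(T)$ is not.

\begin{Lem}\label{thin}
Let $X$ be a non-hyperbolic manifold and let $T\subset\partial X$ be a torus.
\begin{enumerate}
\item The slopes $t\in\Sigma(T)$ for which $X(t)$ is hyperbolic form a thin set.
\item If $M$ is hyperbolic, the slopes $a\in\Sigma(M)$ for which $M(a)$ is hyperbolic and homeomorphic to some $X(t)$, $t\in\Sigma(T)$, form a thin set.
\end{enumerate}
\end{Lem}

\begin{proof}
Statement (2) is clear whenever the hyperbolic $X(t)$ have finitely many homeomorphism types. If $X$ is Seifert fibered or contains a non-separating sphere, no $X(t)$ is hyperbolic. If $X=X_1\#X_2$ is a nontrivial sum with $T\subset\partial X_1$, then a hyperbolic $X(t)$ has $X_1(t)=S^3$. So $X(t)\cong X_2$, and $t$ meets the homological longitude of $X_1$ once.

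Otherwise, $X$ is irreducible with a nontrivial JSJ decomposition. Let $P$ be the piece containing $T$. If $P$ is hyperbolic, the JSJ tori stay essential for almost all $t$. Suppose that $P$ is Seifert fibered with fiber $f$, that $t\neq f$, and that $X(t)$ is hyperbolic. The JSJ tori must become compressible or peripheral, so the Seifert fibered space $P(t)$ is a solid torus or a collar of a boundary torus. Either way $\Delta(t,f)=1$, which proves (1).

Let $Y$ be the closure of the complement of $P$. In the collar case, $X(t)\cong Y$. In the solid torus case, $P$ is a cable space and $X(t)=Y(x)$, where $\Delta(x,f)$ is the order of the exceptional fiber of $P$. If $Y$ is hyperbolic, Fact \ref{long} says that almost every $a$ in (2) is carried to such an $x$ by one of finitely many isometries, so (2) holds. If $Y$ is not hyperbolic, the previous paragraph applies to $Y$. Apart from finitely many exceptions, $x$ then meets the fiber of the adjacent Seifert piece once. That fiber is not $f$, so there are only finitely many possibilities for $x$.
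\end{proof}

\subsection{Heavy knots}

Let $\|X\|$ be the simplicial volume, normalized so that for irreducible $X$ it is the total volume of the hyperbolic JSJ pieces. It does not increase under Dehn filling or under proper maps of degree one \cite{Th,So}.

In the next two theorems, boundary components of any genus are allowed. A compact, connected, orientable Haken $3$-manifold other than a ball is \emph{excellent} if it is boundary-irreducible, anannular and atoroidal. If its boundary consists of tori, it is then hyperbolic, by Thurston's hyperbolization theorem.

\begin{Thm}[Myers {\cite[Theorem 1.1, Lemma 2.1]{My}}]\label{myers}
A nonempty, compact, properly embedded $1$-manifold in a compact, connected, orientable $3$-manifold is homotopic rel endpoints to one with excellent exterior, provided that it meets each boundary sphere at least twice.

If excellent manifolds are glued along subsurfaces of their boundaries whose components have negative Euler characteristic, and whose complements have no disk components, then the result is excellent.
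\end{Thm}

The second theorem is part of Kawauchi's theory of almost identical imitations.

\begin{Thm}[Kawauchi \cite{Ka1,Ka2}]\label{kawauchi}
Let $W$ be a compact, connected, orientable $3$-manifold. Let $L\subset W$ be a disconnected, compact, properly embedded $1$-manifold that meets each boundary sphere at least three times. There are a $1$-manifold $L^*\subset W$ and a map $q\colon W\to W$, homotopic to the identity rel $\partial W$, such that:
\begin{enumerate}
\item $q$ takes a tubular neighborhood of $L^*$ homeomorphically to one of $L$, and takes exterior to exterior;
\item the exterior of $L^*$ has a hyperbolic metric of finite volume, with cusps at its boundary tori and with the rest of its boundary totally geodesic;
\item when $W=S^3$, each proper sublink of $L^*$ is equivalent to the corresponding sublink of $L$, and if $A$ is a component of $L^*$, every finite regular cover of the exterior of the other components that is branched along $A$ is hyperbolic.
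\end{enumerate}
\end{Thm}

\begin{Lem}\label{heavy}
Let $X$ be a manifold and let $V\geq0$. Every knot in $X$ is homotopic to a knot $K$ whose exterior $Y$ and meridian $\mu$ have the following properties:
\begin{enumerate}
\item $Y(s)$ is hyperbolic for every multislope $s$ on $\partial X$;
\item $\|Y(v)\|>V$ for every multislope $v$ on $\partial Y$ that does not contain $\mu$.
\end{enumerate}
\end{Lem}

We call such a knot \emph{$V$-heavy}.

\begin{proof}
We first claim that any knot $K_0$ is homotopic to a knot satisfying (1), whose exterior maps to that of $K_0$ by a map which is a meridian-preserving homeomorphism on the boundary.

Apply Theorem \ref{kawauchi} to two small trivial arcs in $T^2\times[0,1]$ with endpoints on $T^2\times\{1\}$. Lift the new arcs and the map $q$ to the cover corresponding to $m\bz^2\subset\bz^2$, which is again $T^2\times[0,1]$, and let $B$ be the exterior of the lifted arcs. If $m$ is large, every slope on the cusp $T^2\times\{0\}$ of $B$ has length greater than $2\pi$ on an embedded horotorus. Applying the $2\pi$-theorem \cite{BH} to the double of $B$ along its geodesic boundary shows that $B$ and all of its fillings are excellent.

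Isotope $K_0$ to meet a collar of each boundary torus of $X$ in $2m^2$ small trivial arcs, and replace these by the lifted arcs just constructed. Then apply Theorem \ref{kawauchi} to the part of $K_0$ outside the collars. (If $X$ is closed, instead apply the theorem on both sides of a sphere bounding a ball that meets $K_0$ in two arcs.) The maps $q$ combine to a map $X\to X$ homotopic to the identity, which takes the new knot to $K_0$. Any filling of the new exterior along $\partial X$ is a union of excellent pieces glued as in Theorem \ref{myers}, so is hyperbolic. This proves the claim.

Now let $K_1$ be a knot in the given homotopy class that satisfies (1), and let $K_2$ be its connected sum with a hyperbolic knot $k\subset S^3$ of volume greater than $V$. The exterior of $K_2$ consists of the exteriors of $K_1$ and $k$, joined by the product of a pair of pants and a circle, whose fiber is the meridian of $K_2$. In any filling that does not use this meridian, all three pieces are irreducible with incompressible boundary, so the simplicial volume exceeds $V$. Finally, apply the claim to $K_2$. The map of exteriors extends to a degree one map between corresponding fillings, so the resulting knot satisfies both (1) and (2).
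\end{proof}

\subsection{Markings}

Next, we arrange that different fillings give different manifolds. This is done first with a link, and then with a single knot.

\begin{Lem}\label{link}
Every manifold $E$ with nonempty boundary contains a link $J$ such that the manifolds $(E\sm J)(s)$, where $s$ runs over the multislopes on $\partial E$, are hyperbolic and pairwise non-homeomorphic.
\end{Lem}

\begin{proof}
For each torus $T\subset\partial E$, choose a basis $a,b$ of $H_1(T)$. On five parallel tori in a collar of $T$, listed in order of increasing distance from $T$, draw simple closed curves in the classes
$$a,\quad b,\quad a+b,\quad a,\quad b.$$
Call the first three \emph{inner} and the last two \emph{outer}. Let $C_1,\dots,C_r$ be all these curves. In turn, homotope $C_j$ to a knot $K_j$ that is $V_j$-heavy in the exterior of the other current components, where $V_j=\|N_{j-1}\|$ and $N_j=E\sm(K_1\cup\dots\cup K_j)$. Let $J=K_1\cup\dots\cup K_r$. Since $K_r$ is heavy, every $N_r(s)$ is hyperbolic.

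The meridian $\mu_j$ of $K_j$ is the only slope of $N_j(s)$ whose filling has simplicial volume at most $V_j$. So, a homeomorphism $h\colon N_r(s)\to N_r(v)$ preserves $\mu_r$ and extends to a homeomorphism $N_{r-1}(s)\to N_{r-1}(v)$. Continuing, we see that $h$ preserves every $\mu_j$.

Fix $T$. Let $s_T=pa+qb$ be a primitive class representing the slope of $s$ on $T$, with $s_T=0$ if there is none. Consider the first homology classes $x$ on the three tori around the inner curves of $T$ that vanish in $H_1(N_r(s))$. To each $x$, assign its triple $(n_1,n_2,n_3)$ of longitudinal coefficients. We claim that the triples that occur are exactly those for which
\begin{equation}\label{triples}
z:=n_1a+n_2b+n_3(a+b)\ \in\ \bz s_T.
\end{equation}

A crossing change of a component with itself is a $\pm1$ surgery on a circle that is null-homologous in the link exterior, and this does not affect which peripheral classes vanish. So we may check the claim for the original curves $C_j$. If \eqref{triples} holds, then $z$ bounds in the part of the filled collar lying inside the outer curves, and a bounding chain gives a class $x$ with these coefficients. Conversely, if $x$ vanishes, then by Mayer--Vietoris it is homologous, within the filled collar minus the five curves, to a class $y$ on the far boundary of the collar. Now put the inner curves back. The first homology of the filled collar minus the outer curves is $(H_1(T)/\bz s_T)\oplus\bz^2$, where $\bz^2$ is generated by the outer meridians. Here $x$ becomes $(z,0,0)$ and $y$ becomes $(y,\pm y\cdot a,\pm y\cdot b)$. Hence $y=0$, and \eqref{triples} holds.

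As $h$ preserves the meridians, it preserves the set of triples $(|n_1|,|n_2|,|n_3|)$. Those with $n_3=0$ are the multiples of $(|p|,|q|,0)$, and those with $n_2=0$ are the multiples of $(|p-q|,0,|q|)$. These data determine $\pm s_T$, so $s=v$.
\end{proof}

\begin{Prop}\label{marking}
Every manifold $E$ with nonempty boundary contains a knot $K$, with exterior $N$ and meridian $\mu$, such that for all multislopes $s$ on $\partial E$ and $v$ on $\partial N$:
\begin{enumerate}
\item $N(s)$ is hyperbolic, and is asymmetric unless $E(s)$ is closed;
\item if $\|N(v)\|\leq\|E\|$, then $\mu\in v$;
\item if $N(v)\cong N(s)$, then $v=s$.
\end{enumerate}
\end{Prop}

Such a knot is called a \emph{marking} of $E$. Note that it is also a marking of every filling $E(s)$ that is not closed.

\begin{proof}
Take $J$ from Lemma \ref{link}, and let $C$ consist of two parallel copies of each component of $J$. Each pair bounds an annulus. Surgery on the pairs with coefficients $1/n$ and $-1/n$, relative to these annuli, does not change $E$ rel boundary; this is the annulus twist of \cite{Os}. Let $w_n$ be the corresponding multislope. Choose a $\|E\sm C\|$-heavy knot $K\subset E\sm C$ with exterior $Y$. Then $N=Y(w_n)$ is a knot exterior in $E$, every $N(s)$ is hyperbolic, and (2) holds.

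By heaviness, $\mu$ is the only slope of $N(s)$ whose filling has simplicial volume at most $\|E\|$. It follows that if $N(v)\cong N(s)$, then $v$ has no slope on the cusp of $K$. Suppose that (3) fails for infinitely many $n$, with multislopes $s_n\neq v_n$ on $\partial E$. After passing to a subsequence, write
$$s_n=s\cup s_n^\infty,\qquad v_n=v\cup v_n^\infty,$$
where $s,v$ are constant and the other slopes tend to infinity. Both $Y(s)$ and $Y(v)$ are hyperbolic, so for large $n$ Fact \ref{long} gives a homeomorphism $Y(s)\to Y(v)$ taking $w_n\cup s_n^\infty$ to $w_n\cup v_n^\infty$. It preserves $\mu$ by heaviness, so it extends to a homeomorphism
$$(E\sm C)(s)\longrightarrow(E\sm C)(v).$$
The JSJ pieces on the left are the hyperbolic manifold $(E\sm J)(s)$ and one Seifert piece for each pair of curves in $C$, and similarly on the right. So we obtain a homeomorphism $(E\sm J)(s)\to(E\sm J)(v)$ taking $s_n^\infty$ to $v_n^\infty$. This contradicts Lemma \ref{link}. Thus (3) holds for large $n$.

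Suppose finally that $E(s)$ is not closed. By (3), an isometry of $N(s)$ fixes every slope on $\partial E(s)$, and so preserves orientation. It has finite order and fixes $\mu$, so it also fixes every slope on the cusp of $K$.
\end{proof}

\section{Slopes are invariant}\label{sec:slopes}

Fix an automorphism $\phi$ of $\cF$, and write $N'=\phi(N)$. The goal of this section is to extend $\phi$ from cusped hyperbolic manifolds to all manifolds and their slopes.

\begin{Prop}\label{extend}
To each manifold $X$ one can assign a manifold $\overline X$ and a linear bijection $\theta_X\colon\Sigma(X)\to\Sigma(\overline X)$, such that:
\begin{enumerate}
\item if $X$ is hyperbolic and has a cusp, then $\overline X\cong\phi(X)$;
\item for each multislope $s$ and each homeomorphism $h\colon X(s)\to Y$, there is a homeomorphism $\overline h\colon\overline X(\theta_Xs)\to\overline Y$ with $\overline h\circ\theta_X=\theta_Y\circ h$ on $\Sigma(X(s))$.
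\end{enumerate}
\end{Prop}

\subsection{The action on long slopes}

Let $N$ be asymmetric. By Fact \ref{long}, for almost every $t\in\Sigma(N')$ there is a unique slope $\sigma_N(t)\in\Sigma(N)$ with
$$N'(t)=N(\sigma_Nt)'.$$
The image of $\sigma_N$ contains almost all of $\Sigma(N)$. Outside a finite set, the fibers of $\sigma_N$ are the orbits of $\Gamma(N')$.

\begin{Lem}\label{cusps}
There is a bijection $T\mapsto T'$ from the cusps of $N$ to those of $N'$ such that $\sigma_N(t)\in\Sigma(T)$ for almost all $t\in\Sigma(T')$.
\end{Lem}

\begin{proof}
No cusp $T$ receives infinitely many slopes from each of two cusps of $N'$. If it did, Lemma \ref{grid}, applied to $\phi^{-1}$, would give an isometry of $N$ that moves $T$. Since $N$ and $N'$ have equally many cusps, the lemma follows.
\end{proof}

From now on, an \emph{edge} $N\to M$ comes with a slope $u$ and an identification $M=N(u)$. A \emph{partner} of the edge is a choice of a slope $u'$ and an identification $M'=N'(u')$. Partners exist because $\phi$ is an automorphism, and a partner identifies $\Sigma(M')$ with a subset of $\Sigma(N')$.

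\begin{Def}
A cusp $T$ of an asymmetric manifold $N$ is \emph{perfect} if, for each $s\in\Sigma(T)$, the manifold $N(s)$ is hyperbolic and is obtained from no other slope of $N$. An edge $N\to M=N(u)$ between asymmetric manifolds is \emph{clean} at a cusp $T$ of $M$ if
$$N(v)\cong M(t) \text{ with } t\in\Sigma(T)\quad\Longrightarrow\quad u\in v.$$
\end{Def}

Let $N$ be the exterior of a marking of $E$. By Proposition \ref{marking}, every torus of $\partial E$ is a perfect cusp of $N$, and an edge that fills one of these tori is clean at the others. If $E$ is itself asymmetric, the edge $N\to E$ is clean at every cusp of $E$.

\begin{Lem}\label{clean}
If $N\to M$ is clean at $T$, then every partner identifies the cusp $T'$ of $M'$ with the cusp $T'$ of $N'$, and $\sigma_M=\sigma_N$ on almost all of $\Sigma(T')$.
\end{Lem}

\begin{proof}
For almost all $t$ on the cusp $T'$ of $M'$, we have $M'(t)\in F(N'(t))$ and $\sigma_Nt\neq u$. Applying $\phi^{-1}$ gives $M(\sigma_Mt)\cong N(\sigma_Nt,b)$ for some slope $b$. Cleanness gives $b=u$. So $M(\sigma_Mt)\cong M(\sigma_Nt)$, and hence $\sigma_Mt=\sigma_Nt$.
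\end{proof}

\begin{Lem}\label{loop}
Let $N$ be the exterior of a marking of $E$, and let $g$ be a Dehn twist of a torus $T\subset\partial E$. There is a closed path of edges based at $N$, traversed in either direction, such that $T$ is perfect at every vertex, every edge is clean at $T$, and the identifications of $\Sigma(T)$ along the path compose to $g$.
\end{Lem}

\begin{proof}
We first join the exteriors of any two markings $K_1,K_2$ of $E$ by such a path, inducing the identity on $T$. Make $K_1,K_2$ disjoint, choose a marking $K$ of $E\sm(K_1\cup K_2)$, and use the exteriors of the links
$$K_1,\qquad K_1\cup K,\qquad K_1\cup K_2\cup K,\qquad K_2\cup K,\qquad K_2.$$

Now push the twisting curve of $g$ into the interior of $E$, and let $E^+$ be its exterior. Two fillings of $E^+$, the trivial one and a $\pm1$ surgery, are homeomorphic to $E$ by maps that differ on $T$ by $g$. So a marking of $E^+$ gives two markings of $E$, joined by a path of length two that induces $g$. Join both ends of this path to $N$ as above.
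\end{proof}

\begin{Lem}\label{asym}
If $N$ is asymmetric, then so is $N'$.
\end{Lem}

\begin{proof}
Let $T$ be a cusp of $N$, let $g$ be a Dehn twist of $T$, and write $\sigma=\sigma_N$. Apply Lemma \ref{loop} to a marking of $N$, and choose a partner for each edge. By Lemma \ref{clean}, the partners compose to a linear map $g'$ of $\Sigma(T')$ with $\sigma g'=g\sigma$ on almost all slopes. In particular, $g'$ has infinite order.

The group $\Gamma(N')$ preserves $T'$, by Lemma \ref{cusps}, and induces a finite group $H$ on $\Sigma(T')$. If $h\in H$, then $\sigma g'h(g')^{-1}=\sigma$ on almost all slopes. So $g'h(g')^{-1}$ agrees with some element of $H$ on infinitely many slopes, and belongs to $H$. A nontrivial finite subgroup of $\mathrm{PGL}_2\bz$ has finite normalizer, so $H=1$.
\end{proof}

\subsection{The action on all slopes}

\begin{Lem}\label{single}
Let $T$ be a perfect cusp of $N$, let $s\in\Sigma(T)$ and let $M=N(s)$. Every partner of $N\to M$ fills the cusp $T'$. If $M$ is asymmetric, then $\sigma_M$ and $\sigma_N$ agree on infinitely many slopes of each cusp of $M'$.
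\end{Lem}

\begin{proof}
Let $U$ be a cusp of $N$ such that the partner does not fill $U'$. For almost all $t\in\Sigma(U')$, there are slopes $a_t,b_t$ with
$$M'(t)=M(a_t)'\quad\text{and}\quad M(a_t)\cong N(\sigma_Nt,b_t).$$
By \eqref{short}, $b_t$ takes finitely many values. The slopes $\sigma_Nt$ fill out almost all of $\Sigma(U)$, which is not thin. So by Lemma \ref{thin}(1), some value $b$ that occurs infinitely often has $N(b)$ hyperbolic. Fact \ref{long} gives $N(b)\cong M$, so $b=s$. Therefore $U\neq T$, and $M(a_t)\cong M(\sigma_Nt)$ for infinitely many $t$.
\end{proof}

\begin{Prop}\label{linear}
If $N$ is asymmetric, there is a unique linear bijection $\theta_N\colon\Sigma(N)\to\Sigma(N')$ such that $\sigma_N\theta_N$ fixes almost all slopes. For every slope $s$ on a perfect cusp, $N(s)'=N'(\theta_Ns)$.
\end{Prop}

\begin{proof}
Uniqueness is clear. By Lemma \ref{clean}, applied to a marking of $N$, it suffices to construct $\theta_N$ on a perfect cusp $T$. Using Lemma \ref{single}, choose for each $s\in\Sigma(T)$ a slope $\theta_N(s)\in\Sigma(T')$ with $N(s)'=N'(\theta_Ns)$. Then $\theta_N$ is injective, and $\sigma_N\theta_N$ fixes almost all slopes.

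\emph{The map $\theta_N$ is onto $\Sigma(T')$.} By Lemma \ref{asym}, $N'$ is asymmetric, so the discussion above applies to $\phi^{-1}$ and $N'$. The cusp $T'$ is perfect in the exterior of a marking of $N'$. The previous paragraph and Lemma \ref{clean} then give an injection $\eta\colon\Sigma(T')\to\Sigma(T)$ such that $N(\eta t)'=N'(t)$ for almost all $t$. So $\theta_N\eta$ is an injection of $\Sigma(T')$ into itself that fixes almost every element. Such a map is a bijection, so $\theta_N$ is onto.

\emph{If $N\to M=N(u)$ is clean at $T$, and $T$ is perfect in both, then $\theta_M=\theta_N$ on $\Sigma(T)$, for any partner.} Given $s\in\Sigma(T)$, use surjectivity to write $\theta_M(s)=\theta_N(x)=t$. Then $M(s)'=M'(t)$ is a filling of $N'(t)=N(x)'$, so $M(s)\cong N(x,b)$ for some slope $b$. Cleanness gives $b=u$, and since $T$ is perfect in $M$, we get $x=s$.

\emph{The map $\theta_N$ is linear.} By the previous step, we may assume that $N$ is the exterior of a marking. Lemma \ref{loop} then shows that $\theta_Ng\theta_N^{-1}$ is linear for each Dehn twist $g$ of $T$. This map fixes exactly one slope, so it is parabolic. After choosing bases,
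$$H=\theta_N\,(\mathrm{PSL}_2\bz)\,\theta_N^{-1}$$
is therefore a subgroup of $\mathrm{PSL}_2\bz$. It is transitive on slopes and contains a finite index subgroup of a slope stabilizer, so it has finite index. Since $H\cong\mathrm{PSL}_2\bz$ and this group has nonzero Euler characteristic, the index is one. Every automorphism of $\mathrm{PSL}_2\bz$ is conjugation by an element of $\mathrm{PGL}_2\bz$. So $\theta_N$ differs from a linear map by a permutation that commutes with all Dehn twists, and such a permutation fixes every slope.
\end{proof}

\begin{Lem}\label{partner}
Let $N$ be asymmetric, and let $u$ be a slope such that $M=N(u)$ is hyperbolic and is obtained from no other slope of $N$. Then every partner of $N\to M$ has slope $\theta_N(u)$. If $M$ is asymmetric, and either the edge is clean at every cusp or $u$ lies on a perfect cusp, then $\theta_M$ is the restriction of $\theta_N$.
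\end{Lem}

\begin{proof}
Write the slope of the partner as $\theta_N(x)$. Let $P$ be the exterior of a marking of $N$, with meridian $\mu$, and choose a partner of $P\to N$. By Lemma \ref{clean}, $\theta_P$ restricts to $\theta_N$. So $M'$ is a filling of $P'(\theta_Px)=P(x)'$, and hence $M\cong P(x,b)$ for some slope $b$. As $\|M\|\leq\|N\|$, we have $b=\mu$. Then $M\cong N(x)$, so $x=u$.

The last statement follows from Lemmas \ref{clean} and \ref{single}, by linearity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{extend}]
Choose a link $L\subset X$ with asymmetric exterior $N$, for instance any knot together with a marking of its exterior. If $\mu_L$ is the multislope of meridians, set
$$\overline X=N'(\theta_N\mu_L),$$
and let $\theta_X$ be the restriction of $\theta_N$.

We claim that the pair $(\overline X,\theta_X)$ is independent of $L$, up to homeomorphism. Given two choices $L_1,L_2$, make them disjoint and let $K$ be a marking of $X\sm(L_1\cup L_2)$. One passes from $L_1\cup L_2\cup K$ to $L_1$ by deleting the components of $L_2$ one at a time, and then deleting $K$. All the exteriors are asymmetric. Each of the first steps fills a perfect cusp. The last is clean at every cusp, and by Proposition \ref{marking}(2) no other slope gives the same manifold. So by Lemma \ref{partner}, no step changes $(\overline X,\theta_X)$. The same holds for $L_2$, which proves the claim.

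For (2), let $L_s\subset X(s)$ be the union of $L$ with the cores of the filling. Then $h(L_s)\subset Y$ has exterior $N$, and can be used to define $\overline Y$. For (1), take $L$ to be a marking of $X$ and apply the first statement of Lemma \ref{partner}.
\end{proof}

\section{The filling graph is rigid}\label{sec:chord}

We now show that $\overline X\cong X$, first for some very simple manifolds, then for double branched covers, and then for all closed manifolds. Subscripts on $\theta$ will be omitted.

The main tool is the following consequence of Proposition \ref{extend}. Let $X$ be a cusped hyperbolic manifold, and let $G\leq\Gamma(X)$ preserve a multislope $s$. Then $\overline X$ is hyperbolic and $\theta G\theta^{-1}\leq\Gamma(\overline X)$. The isometries of $\overline X$ that induce elements of $\theta G\theta^{-1}$ form a finite group $\overline G$, which surjects onto $G$. Since $\overline G$ preserves $\theta(s)$, its action extends to a smooth, effective action on $\overline{X(s)}$ that preserves the union of the cores.

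\begin{Lem}\label{sphere}
If $D$ is a solid torus and $\lambda$ is the slope that bounds a disk, then $\overline D$ is a solid torus in which $\theta(\lambda)$ bounds a disk. Consequently, $\overline{S^3}\cong S^3$ and $\overline{S^2\times S^1}\cong S^2\times S^1$.
\end{Lem}

\begin{proof}
The Dehn twist about $\lambda$ extends over $D$, so by Proposition \ref{extend}(2) a nontrivial power of the twist about $\theta(\lambda)$ extends over $\overline D$. McCullough \cite{Mc} proved that if a homeomorphism of a compact orientable $3$-manifold restricts on the boundary to a nontrivial power of the twist about a single curve, then that curve bounds a disk. So $\overline D=D\#Q$ for a closed manifold $Q$, and $\theta(\lambda)$ bounds a disk. As $\theta$ preserves $\Delta$, we have $\overline{\mathbb{RP}^3}=\mathbb{RP}^3\#Q$. We must show that $Q=S^3$.

Let $p$ be a large prime. The manifold $\mathbb{RP}^3$ is a filling of $T^2\times[0,1]$, on which $G=(\bz/p)^2$ acts freely by translations. By Theorem \ref{myers}, the quotient contains a null-homotopic knot with hyperbolic exterior. Its preimage has $p^2$ components, permuted freely by $G$, and has hyperbolic exterior. So $\overline G$ acts on $\mathbb{RP}^3\#Q$, and has a non-cyclic Sylow $p$-subgroup $P$.

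If $Q\neq S^3$, the equivariant sphere theorem \cite{Du} gives an essential sphere whose $P$-translates are equal or disjoint. By Kneser's theorem, the number of parallelism classes of translates is bounded independently of $p$, so $P$ preserves each class. The spheres in a class are linearly ordered up to reversal, and $P$ has odd order, so it preserves each sphere. Then $P$ acts effectively on $S^2$, and is cyclic. This is a contradiction.
\end{proof}

A link $L\subset S^3$ now determines a link $\overline L\subset S^3$, namely the cores of the filling along the $\theta$-images of the meridians. The components of the two links correspond, compatibly with passing to sublinks. By Lemma \ref{sphere}, unknotted components correspond to unknotted components, and on these $\theta$ preserves meridians and longitudes. So it acts on their surgery coefficients by $r\mapsto\pm r$.

\subsection{Chord links}

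Let $S_A,S_B\subset S^3$ be orthogonal great spheres, meeting in a circle $O$. Consider a chord diagram on $O$ whose chords are colored $A$ or $B$, so that chords of the same color do not cross. Realize the $A$-chords as disjoint arcs in one hemisphere of $S_A$, and double them by reflecting in $S_B$. Do the same for the $B$-chords, with the spheres exchanged. We call the result a \emph{chord link}. Each component is invariant under both reflections. Two components form a Hopf link if their chords cross, and an unlink otherwise.

Every double cover of $S^3$ branched along a knot is a surgery on a chord link. This is a standard use of the Montesinos trick \cite{Mo}; see for instance \cite{Bl}. Smooth the crossings of a knot diagram so as to leave a single circle $O$. The crossings become chords on the two sides of $O$. In the double cover branched along $O$, the two sides lift to $S_A$ and $S_B$, the chords lift to a chord link, and restoring the crossings is a surgery on this link.

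\begin{Prop}\label{double}
If $Z$ is a double cover of $S^3$ branched along a knot, then $\overline Z\cong Z$.
\end{Prop}

\begin{proof}
Write $Z$ as a surgery on a chord link $L$. We are free to add chords, since the new components can be filled trivially.

\emph{Step 1: we may assume that the labelled chord diagram is determined by its crossing graph.} Add a \emph{necklace}, that is, a long cyclic sequence of short chords of alternating colors running around $O$, each of which crosses its two neighbors and no other short chord. Place it so that each old endpoint lies under exactly one short chord, of the opposite color, and so that these short chords are at distance at least three from each other in the necklace. The crossing graph is then connected.

Consider any chord diagram with the same labelled crossing graph. If $c$ is a necklace chord, then the other necklace chords that miss $c$ form a path in the graph, so they lie on one side of $c$. Call the arc of $O$ on the other side the short arc of $c$. Short arcs of non-adjacent chords are disjoint, and those of adjacent chords overlap, so these chords again form a necklace. Each point of $O$ lies in one short arc or in two consecutive ones. Therefore, a chord that crosses exactly two necklace chords, at distance at least three, has one endpoint under each of them and under no other. This determines the diagram up to a homeomorphism of $O$.

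\emph{Step 2: linking numbers.} We apply Lemma \ref{sphere} to surgeries on two-component sublinks. Since $(0,0)$-surgery on a Hopf link is $S^3$, the corresponding components of $\overline L$ have linking number $\pm1$. Since $(0,1)$-surgery on an unlink is $S^2\times S^1$, the corresponding components have linking number $0$. Since $(1,1)$-surgery on a Hopf link is $S^2\times S^1$, the sign in $r\mapsto\pm r$ is the same on linked components. By connectivity, it is the same on all components.

\emph{Step 3: a symmetric hyperbolic link containing $L$.} The mirrors cut the exterior of $L$ into four balls. In one of them, call the disks lying in the mirrors \emph{faces}. By Theorem \ref{myers}, this ball contains a $1$-manifold with excellent exterior that has a closed component, and has at least two endpoints on each face and none elsewhere. Double its exterior along the punctured $A$-faces, and double the result along its intersection with $S_B$. Both gluings satisfy the hypotheses of Theorem \ref{myers}. So we obtain a hyperbolic link containing $L$ that is invariant under the group $G\cong(\bz/2)^2$ generated by the reflections. The four copies of the closed component are permuted freely, so $G$ acts faithfully on slopes.

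\emph{Step 4: $\overline L$ is a chord link.} The finite group $\overline G$ acts smoothly on $S^3$, and we may assume that it acts orthogonally \cite{DL}. Let $\rho_1\neq\rho_2$ be elements that map to the two reflections. Each preserves every component of $\overline L$, acting on its slopes with determinant $-1$, and so reverses the orientation of $S^3$.

Thus $\rho_i$ reverses the orientation of exactly one out of any two linked components. By connectivity, it reverses all components of one color and none of the other. It has two fixed points on each reversed component, so at least four in all. An orientation reversing element of $\mathrm O(4)$ with more than two fixed points on $S^3$ is a reflection. The components that $\rho_i$ does not reverse lie in its mirror, since each must meet the mirror, and an orientation preserving involution of a circle with a fixed point is trivial.

The two mirrors meet in a single circle, so they contain different color classes. Each $\rho_i$ preserves the color class in the other mirror, and hence preserves that mirror. So the mirrors are orthogonal. Every component lies in one mirror, is invariant under reflection in the other, and meets the other twice. Thus $\overline L$ is a chord link.

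By Step 2, its crossing graph is that of $L$. By Step 1, a homeomorphism of $S^3$ takes $L$ to $\overline L$, respecting labels. After composing with a reflection if necessary, this homeomorphism induces $\theta$ on all slopes. So corresponding surgeries on $L$ and $\overline L$ are homeomorphic, and $\overline Z\cong Z$.
\end{proof}

\subsection{The proof of Theorem \ref{filling}}

\begin{Prop}\label{closed}
For every closed manifold $M$, we have $\overline M\cong M$.
\end{Prop}

\begin{proof}
By Lickorish \cite{Li}, $M$ is a surgery on a nonempty link $L_0\subset S^3$ with unknotted components. We first construct a link $L_1$ such that every coloring of its components with two colors has a monochromatic sublink equivalent to $L_0$. Choose a disk that meets each component of $L_0$ once. The exterior of its boundary is a solid torus containing $L_0$, in which each component is isotopic to the core. Form $L_1$ by replacing each component of $L_0$ with an untwisted copy of this pattern. Each copy is equivalent to $L_0$, and so is any sublink with one component from each copy. If no copy is monochromatic, we can choose a component of the first color from each. So $L_1$ is as desired.

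Place $L_1$ in a ball disjoint from an unknot $A$. The double cover branched along $A$ is $S^3$, with a covering involution $\tau$, and the preimage of $L_1$ consists of two lifts. Turn $L_1$ into an unlink $U$ by crossing changes, each performed by a finger move along an arc. Passing such an arc across $A$ does not change the link type that results downstairs, but switches the lift on which the lifted arc ends. So we can arrange that every lifted arc joins the two different lifts. Then each lift changes only by isotopy, and the preimage of $U$ is $L_1\cup\tau L_1$.

Add a split unknot $c$, and apply Theorem \ref{kawauchi} to $A\cup U\cup c$, keeping the same names for the new components. Then $A\cup U$ and $A\cup c$ are unchanged, $U\cup c$ is still an unlink, and the exterior $N$ of the preimage of $U\cup c$ is hyperbolic. The cusps of $N$ come in $k$ pairs, each exchanged by $\tau$.

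For $n\in\bz^k$, let $s_n$ be the multislope on $N$ that lifts the slopes $1/n_i$ on $U\cup c$. Surgery on an unlink along these slopes gives $S^3$, so $N(s_n)$ is the double branched cover of a knot. By Proposition \ref{double},
$$\overline N(\theta s_n)\cong N(s_n).$$
When all $|n_i|$ are large, Fact \ref{long} gives an isometry $h\colon\overline N\to N$ with $h\theta(s_n)=s_n$. For each of the finitely many isometries $h$, this is a Zariski closed condition on $n$. So one $h$ works for all $n\in\bz^k$. Put $\psi=h\theta$. Since the $n_i$ vary independently, $\psi$ preserves each pair of cusps. On each pair, it agrees with the identity or with $\tau$ on infinitely many slopes of both cusps, and hence on all slopes.

Color the components of $L_1$ according to this alternative, and choose a monochromatic copy of $L_0$. Let $s$ consist of the slopes on this copy that yield $M$, together with the meridians of all other cusps. Then $\psi(s)$ is either $s$ or $\tau(s)$, so
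$$\overline M\cong\overline N(\theta s)\cong N(\psi s)\cong M.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{filling}]
Let $N$ be hyperbolic with at least one cusp. By Propositions \ref{extend} and \ref{closed}, $\phi(N)(\theta s)\cong N(s)$ whenever $N(s)$ is closed. Taking all slopes of $s$ and $\theta s$ long, Fact \ref{long} gives $\phi(N)\cong N$.

Now let $M$ be closed and hyperbolic. Choose a $\|\phi(M)\|$-heavy knot in $M$, with exterior $N$. As $\phi$ fixes $N$, the manifold $\phi(M)$ is a filling of $N$. By heaviness the filling slope is the meridian, so $\phi(M)\cong M$.
\end{proof}

\section{From the surgery complex to the filling graph}\label{sec:proof}

It remains to extend an automorphism of $\cS$ to an automorphism of $\cF$. For this we use the uniform version of the Dehn filling theorem due to Hodgson and Kerckhoff \cite{HK}; see also \cite{FPS}. Fix $\epsilon>0$ such that $2\epsilon$ is less than the Margulis constant.

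\begin{Fact}\label{uniform}
There is a constant $k$ such that, on any cusp of any hyperbolic manifold, all but at most $k$ slopes give a hyperbolic filling whose core is a geodesic of length less than $\epsilon$.
\end{Fact}

\begin{Lem}\label{base}
Every automorphism of $\cS$ extends to an automorphism of $\cF_1$.
\end{Lem}

\begin{proof}
It suffices to show that the sets $F(A)$, for $A$ with one cusp, are exactly the maximal infinite sets of vertices whose finite subsets all span simplices. These sets are infinite and have finite pairwise intersections. So we need only show that any infinite set $Q$ whose finite subsets span simplices lies in some $F(A)$.

Fix $k+1$ elements of $Q$. If $F(A)$ contains them all, then by Fact \ref{uniform}, $A$ is the exterior of a geodesic of length less than $\epsilon$ in one of them. There are finitely many such $A$, and each finite subset of $Q$ lies in $F(A)$ for one of them. Hence one of these sets contains $Q$.
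\end{proof}

\begin{Lem}\label{step}
For $n\geq1$, every automorphism $\phi$ of $\cF_n$ extends to an automorphism of $\cF_{n+1}$.
\end{Lem}

\begin{proof}
Let $N$ be hyperbolic with $n+1$ cusps. We first show that almost all of $\phi(F(N))$ lies in finitely many sets $F(N_i)$.

Let $T_1,T_2$ be distinct cusps of $N$. Choose long slopes $s_0,\dots,s_{nk}$ on $T_1$ in distinct $\Gamma(N)$-orbits, and for long $t\in\Sigma(T_2)$ put
$$A_j=\phi(N(s_j)),\qquad B_t=\phi(N(t)),\qquad C_{j,t}=\phi(N(s_j,t)).$$
For almost all $t$, the $C_{j,t}$ are $nk+1$ distinct elements of $F(B_t)$. Since $B_t$ has $n$ cusps, Fact \ref{uniform} gives a $j$ such that $B_t$ is the exterior of a geodesic $\beta\subset C_{j,t}$ of length less than $\epsilon$. Also $C_{j,t}=A_j(a)$, where $a$ tends to infinity with $t$. For almost all $t$ we have $B_t\not\cong A_j$, so $\beta$ is not the core of this filling. By geometric convergence, for almost all $t$ the curve $\beta$ is then isotopic in $A_j$ to a simple geodesic $\beta_0$ of length less than $2\epsilon$. So $B_t\in F(A_j\sm\beta_0)$. There are finitely many manifolds $A_j\sm\beta_0$, and they are hyperbolic \cite{Sa}. As $T_2$ was arbitrary, the assertion follows.

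By Lemma \ref{grid}, if $F(N_i)$ and $F(N_j)$ receive infinitely many fillings from two different cusps of $N$, then $N_i\cong N_j$. Since $N$ has at least two cusps, almost all of $\phi(F(N))$ lies in a single set $F(N^*)$. The same argument applies to $\phi^{-1}$, and distinct sets $F(\cdot)$ have finite intersection. So $N\mapsto N^*$ is a bijection, and $\phi(F(N))$ differs from $F(N^*)$ by a finite set.

To see that these two sets are equal, we claim that a hyperbolic manifold $M$ with $n$ cusps lies in $F(N)$ if and only if
\begin{enumerate}
\item[$(*)$] for each cofinite subset $F_0\subset F(N)$, almost all of $F(M)$ lies in $\bigcup_{B\in F_0}F(B)$.
\end{enumerate}
This suffices, because $(*)$ refers only to $\cF_n$ and to the set $F(N)$ up to finite error.

If $M=N(s)$, then $M(t)\in F(N(t))$ for almost all $t\in\Sigma(M)$, which gives $(*)$. Conversely, if $(*)$ holds, then for almost all $a\in\Sigma(M)$ we can write $M(a)\cong N(t_a,b_a)$, where $t_a$ tends to infinity with $a$. By \eqref{short}, $b_a$ takes finitely many values. By Lemma \ref{thin}(2), the slopes $a$ for which $N(b_a)$ is not hyperbolic form a thin set. So some value $b$ with $N(b)$ hyperbolic occurs infinitely often, and Fact \ref{long} gives $M\cong N(b)$. This proves the claim, so setting $\phi(N)=N^*$ gives the extension.
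\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{base} and \ref{step}, an automorphism of $\cS$ extends to an automorphism of $\cF$. By Theorem \ref{filling}, the extension is the identity.
\end{proof}

\end{document}
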